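\documentclass{article}

\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mc}{\mathsf{mc}}

\title{A Short Proof that \textsc{MaxCut} on Permutation Graphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of de Figueiredo, de Melo, Oliveira, and
Silva that \textsc{MaxCut} is NP-complete on permutation graphs. The reduction
starts from an arbitrary graph, and replaces each vertex by a complete
tripartite graph and each edge by a single vertex.
\end{abstract}

\section{Introduction}

The \textsc{MaxCut} problem asks whether the vertices of a given graph can be
divided into two parts with at least $k$ edges between them. Garey, Johnson,
and Stockmeyer~\cite{GJS76} proved that it is NP-complete on simple unweighted
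graphs. Its complexity on interval graphs and on permutation graphs was listed
as open in Johnson's column of 1985~\cite{J85}, and both cases waited more than
three decades for an answer. Adhikary, Bose, Mukherjee, and Roy~\cite{ABMR23}
established hardness on interval graphs. De Figueiredo, de Melo, Oliveira, and
Silva~\cite{FMOS22} then adapted that construction to obtain the following.

\begin{theorem}[\cite{FMOS22}]\label{theo:main}
\textsc{MaxCut} is NP-complete on permutation graphs.
\end{theorem}

The purpose of this note is to prove Theorem~\ref{theo:main} by a simpler
reduction. It has one kind of gadget and one size parameter, and the only
result it assumes is that of~\cite{GJS76}.

We keep the general plan of~\cite{ABMR23,FMOS22}. Large gadgets are placed in a
row and connected by long \emph{links}. A gadget that is divided evenly by the
cut has no influence on the links that pass over it, and the edges between
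links are too few to matter. The proportions $1:2:1$ of our gadget, with links
meeting one or two of its three blocks, also occur in the \emph{3-blocks} that
Barsukov and Roy~\cite{BR22} use for interval graphs. Their blocks are cliques
arranged in a path, whereas ours are stable sets arranged in a triangle. This
choice gives the gadget a one-paragraph analysis, and it allows a single link
to do the work of an edge gadget.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:gadget}
analyzes the gadget. Section~\ref{sec:earlier}, which is not needed for the
proof, compares our approach with that of~\cite{FMOS22}.
Section~\ref{sec:proof} contains the reduction and the proof of
Theorem~\ref{theo:main}. Section~\ref{sec:conclusion} comments on permutation
interval graphs.

\subsection{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and unweighted, and $[n]=\{1,\ldots,n\}$. A
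\emph{cut} $[A,B]$ of a graph $G$ is a partition of $V(G)$ into two possibly
empty \emph{parts}. An edge is \emph{cut} if it has one end in each part. The
\emph{size} of a cut is its number of cut edges, and $\mc(G)$ is the largest
size of a cut of $G$. Thus \textsc{MaxCut} asks, given $G$ and $k$, whether
$\mc(G)\ge k$.

Two orderings $\Pi,\Pi'$ of a finite set define a graph on that set, in which
two elements are adjacent exactly when $\Pi$ and $\Pi'$ put them in opposite
orders. The graphs that arise in this way are the \emph{permutation graphs}.
We write concatenation of sequences as juxtaposition. When the name of a set
appears in a sequence, it stands for the elements of the set in an arbitrary
fixed order, the same at every appearance.

\section{Triangle gadget}\label{sec:gadget}

Let $t$ be a positive integer. A \emph{$t$-gadget} in a graph $H$ is a set
$T\subseteq V(H)$ partitioned into three stable sets $P,Q,R$, its
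\emph{blocks}, such that
\[
  |P|=t,\qquad |Q|=2t,\qquad |R|=t,
\]
vertices in different blocks are adjacent, and vertices in the same block have
the same neighbors in $H$. A cut \emph{balances} $T$ if $P\cup R$ lies in one
part and $Q$ lies in the other. There are two ways to balance a gadget, and
they will encode the two choices for a vertex of the input graph. Both put
$2t$ vertices of $T$ in each part and cut $4t^2$ edges inside $T$.

\begin{lemma}\label{lem:gadget}
Let $T_1,\ldots,T_n$ be disjoint $t$-gadgets in a graph $H$. Suppose that, for
each $i$, fewer than $t^2$ edges have exactly one end in $T_i$. Then some
maximum cut of $H$ balances all of $T_1,\ldots,T_n$.
\end{lemma}

\begin{proof}
We start with a standard argument on twins. The vertices of a block are
pairwise nonadjacent and have the same neighbors, so moving all of them to a
part containing at most half of these neighbors does not decrease the size of a
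cut. Doing this for one block after another, we obtain a maximum cut $[A,B]$ in
which no block is split. It cuts exactly $s(4t-s)$ edges inside $T_i$, where
$s=|A\cap T_i|$. If $T_i$ is not balanced, then $s\in\{0,t,3t,4t\}$ and this
number is at most $3t^2$. Rearranging $T_i$ so as to balance it would then gain
at least $t^2$ cut edges inside $T_i$ and lose fewer than $t^2$ elsewhere,
which is impossible for a maximum cut.
\end{proof}

\section{De Figueiredo et al.'s reduction}\label{sec:earlier}

The reduction in~\cite{FMOS22} starts from a cubic graph and uses
\emph{grained gadgets}, which are split graphs made of two cliques and two
stable sets. There is one for each vertex and a smaller one for each edge, and
four links connect each edge gadget to the gadgets of its ends. The behavior of
a grained gadget in a maximum cut is given by a lemma with size and parity
hypotheses, taken from earlier work on interval graphs~\cite{FMOS21}. Four size
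parameters are then chosen so that the vertex gadgets determine the parts of
the links, and the links determine those of the edge gadgets.

In the reduction below, Lemma~\ref{lem:gadget} replaces the lemma on grained
gadgets, and the two forcing steps disappear. The link for an edge runs
directly between the gadgets of its ends. Its neighbors in the gadgets are
divided evenly if the edge is not cut, and unevenly if it is. In the second
case the link gains by joining the minority.

\section{Our reduction}\label{sec:proof}

Let $G$ be a graph with vertex set $[n]$ and $m\ge1$ edges, and put $t=5m^2$.
Whenever we write an edge of $G$ as $ij$, we assume $i<j$.

For each $i\in[n]$, take disjoint sets $P_i,Q_i,R_i$ of $t,2t,t$ new vertices,
respectively, and let $T_i$ be their union. For each edge $ij$, take one new
vertex $\ell_{ij}$, called a \emph{link}. Let $L_i$ be the set of links with
first index $i$, and $L'_i$ the set of links with second index $i$. Define $G'$
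to be the permutation graph given by
\begin{align*}
  \Pi  &= (P_1\,Q_1\,L_1\,R_1)\,(P_2\,Q_2\,L_2\,R_2)\cdots(P_n\,Q_n\,L_n\,R_n),\\
  \Pi' &= (R_1\,Q_1\,L'_1\,P_1)\,(R_2\,Q_2\,L'_2\,P_2)\cdots(R_n\,Q_n\,L'_n\,P_n).
\end{align*}
See Figure~\ref{fig:model}. The graph $G'$ has $4tn+m$ vertices and can be
built in polynomial time.

\begin{figure}[ht]\centering
\begin{tikzpicture}[x=1cm,y=1cm,font=\small]
  \draw[gray] (-0.5,2)--(9.5,2);
  \draw[gray] (-0.5,0)--(9.5,0);
  \node[left] at (-0.5,2) {$\Pi$};
  \node[left] at (-0.5,0) {$\Pi'$};
  \foreach \s/\g in {0/i,3.5/h,7/j}{
    \draw[line width=1.2pt] (\s,2)--({\s+2},0);
    \draw[line width=2.4pt] ({\s+1},2)--({\s+1},0);
    \draw[line width=1.2pt] ({\s+2},2)--(\s,0);
    \node[above] at (\s,2) {$P_{\g}$};
    \node[above] at ({\s+1},2) {$Q_{\g}$};
    \node[above] at ({\s+2},2) {$R_{\g}$};
    \node[below] at (\s,0) {$R_{\g}$};
    \node[below] at ({\s+1},0) {$Q_{\g}$};
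    \node[below] at ({\s+2},0) {$P_{\g}$};
  }
  \draw[dashed,thick] (1.5,2)--(8.5,0);
  \node[above] at (1.5,2) {$\ell_{ij}$};
  \node[below] at (8.5,0) {$\ell_{ij}$};
\end{tikzpicture}
\caption{The link $\ell_{ij}$ and three gadgets, with $i<h<j$. Each solid
segment stands for a block of parallel segments. Adjacent vertices correspond
to crossing segments.}\label{fig:model}
\end{figure}

Each of $P_i,Q_i,R_i$ is consecutive in both orderings, with the same internal
order, and the three sets appear in opposite orders in $\Pi$ and $\Pi'$. Hence
$T_i$ is a $t$-gadget in $G'$. Different gadgets appear in the same order in
$\Pi$ and $\Pi'$, so no edge joins them.

The gadget vertices that follow $\ell_{ij}$ form the set
$R_i\cup T_{i+1}\cup\cdots\cup T_n$ in $\Pi$, and the set
$P_j\cup T_{j+1}\cup\cdots\cup T_n$ in $\Pi'$. The neighbors of $\ell_{ij}$ in
the gadgets are the vertices in exactly one of these two sets, namely
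\begin{equation}\label{eq:nbrs}
  N_{ij}=R_i\cup Q_j\cup R_j\cup\bigcup_{i<h<j}T_h .
\end{equation}
We shall not need to know which links are adjacent to each other.

\begin{proof}[\bf Proof of Theorem~\ref{theo:main}]
The problem is clearly in NP. For hardness, we reduce from \textsc{MaxCut} on
general graphs~\cite{GJS76}, where we may assume that the input graph $G$ has
an edge. Construct $G'$ as above, and put
\[
  c=4t^2n+\sum_{ij\in E(G)}2t(j-i).
\]
We show that
\begin{equation}\label{eq:main}
  c+t\,\mc(G)\;\le\;\mc(G')\;<\;c+t\,\mc(G)+t .
\end{equation}
Then, for every integer $k$, we have $\mc(G)\ge k$ if and only if
$\mc(G')\ge c+tk$, which proves the theorem.

Given a cut $[X,Y]$ of $G$, balance every gadget $T_i$, putting $R_i$ in $A$ if
$i\in X$ and in $B$ if $i\in Y$. Every way of balancing all the gadgets arises
from a cut of $G$ in this manner, and cuts $4t^2n$ edges inside the gadgets. It
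remains to place the links. In~\eqref{eq:nbrs}, each of the $j-i-1$ gadgets
$T_h$ has $2t$ vertices in each part, and $Q_j$ is opposite to $R_j$. There are
two cases.
\begin{itemize}
\item If $[X,Y]$ does not cut $ij$, then $R_i\cup R_j$ is opposite to $Q_j$,
and both sets have $2t$ vertices. Wherever $\ell_{ij}$ is placed, exactly
$2t(j-i)$ of its edges to $N_{ij}$ are cut.
\item If $[X,Y]$ cuts $ij$, then $R_i\cup Q_j$ is opposite to $R_j$, and these
sets have $3t$ and $t$ vertices. The number of cut edges from $\ell_{ij}$ to
$N_{ij}$ is $2t(j-i)+t$ if $\ell_{ij}$ is placed with $R_j$, and $2t(j-i)-t$
otherwise.
\end{itemize}
Therefore, if $[X,Y]$ has size $w$, the number of cut edges of $G'$ with an end
in a gadget is at most $c+tw$, with equality when every $\ell_{ij}$ is placed
with $R_j$. Taking $w=\mc(G)$ gives the first inequality in~\eqref{eq:main}.

For the second, note that every edge leaving a gadget ends at a link, so at
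most $4tm<t^2$ edges leave each gadget. By Lemma~\ref{lem:gadget}, some maximum
cut of $G'$ balances all the gadgets. By the count above, it cuts at most
$c+t\,\mc(G)$ edges with an end in a gadget. Every other edge joins two links,
and there are at most $\binom m2<t$ such edges.
\end{proof}

\section{\textsc{MaxCut} on permutation interval graphs}\label{sec:conclusion}

The authors of~\cite{FMOS22} ask for the complexity of \textsc{MaxCut} on graphs
that are both permutation graphs and interval graphs. The reduction above does
not answer this question. Two vertices of $P_1$ and two of $Q_1$ induce a
$4$-cycle, so $G'$ is not an interval graph. Turning the blocks into cliques
would remove these particular cycles, but Lemma~\ref{lem:gadget} would no longer
apply: each gadget would become a clique, and all its bisections would cut the
same number of its edges.

\begin{thebibliography}{9}

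\bibitem{ABMR23}
R.~Adhikary, K.~Bose, S.~Mukherjee, and B.~Roy.
\newblock Complexity of maximum cut on interval graphs.
\newblock {\em Discrete \& Computational Geometry}, 70(2):307--322, 2023.

\bibitem{BR22}
A.~Barsukov and B.~Roy.
\newblock Maximum cut on interval graphs of interval count two is NP-complete.
\newblock arXiv:2203.06630, 2022.

\bibitem{FMOS21}
C.~M.~H. de~Figueiredo, A.~A. de~Melo, F.~S. Oliveira, and A.~Silva.
\newblock Maximum cut on interval graphs of interval count four is NP-complete.
\newblock In {\em MFCS 2021}, volume 202 of {\em LIPIcs}, pages 38:1--38:15,
2021.

\bibitem{FMOS22}
C.~M.~H. de~Figueiredo, A.~A. de~Melo, F.~S. Oliveira, and A.~Silva.
\newblock \textsc{MaxCut} on permutation graphs is NP-complete.
\newblock arXiv:2202.13955, 2022.

\bibitem{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
\newblock Some simplified NP-complete graph problems.
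\newblock {\em Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem{J85}
D.~S. Johnson.
\newblock The NP-completeness column: an ongoing guide.
\newblock {\em Journal of Algorithms}, 6(3):434--451, 1985.

\end{thebibliography}

\end{document}
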